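# Optimal neighbourhood complexity of planar graphs, and a nearly optimal exponent for excluded minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the balls of radius $r$ in a planar graph cut out $O(r^2|A|)$ distinct subsets of any nonempty vertex set $A$. This is optimal, and it holds on every fixed surface. The best previous bounds were $O(r^4|A|)$ in the plane and $O(r^5|A|)$ on surfaces. We also obtain optimal bounds for bounded treewidth and bounded simple treewidth. For $K_h$-minor-free graphs we show that the optimal exponent of $r$ is $h+O(1)$. It was known to lie between $h-2$ and $3h-3$.

## 1. Introduction

Fix an integer $r\ge1$. Write $[x]_r=x$ if $x\le r$, and $[x]_r=\infty$ otherwise. Let $A$ be a nonempty set of vertices of a graph $G$. The *profile* of a vertex $v$ on $A$ is the function $a\mapsto[d(v,a)]_r$. Let $\mathrm{pc}_r(G,A)$ be the number of distinct profiles. Let $\mathrm{nc}_r(G,A)$ be the number of distinct sets $\{a\in A:d(v,a)\le r\}$. These are the *profile complexity* and the *neighbourhood complexity*, and $\mathrm{nc}_r\le\mathrm{pc}_r$.

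A bound $\mathrm{nc}_r\le f(r)|A|$ characterises bounded expansion among subgraph-closed classes [17]. Sokołowski [19] conjectured that $f$ can be taken polynomial for planar graphs. Joret and Rambaud [12] proved this for every proper minor-closed class. Beaudou, Bok, Foucaud, Quiroz and Raymond [2] improved several of the exponents and asked for their true values.

The table gives the exponent $\gamma$ in bounds of the form $r^\gamma|A|$. Each previous upper bound applies to both nc and pc.

| Class | Lower bound (nc, pc) | Previous upper bound | This paper (nc, pc) |
|---|---|---|---|
| planar | $2,\ 3$ | $4$ [12] | $2,\ 3$ |
| Euler genus $g$ | $2,\ 3$ | $5$ [12] | $2,\ 3$ |
| treewidth $t$ | $t,\ t+1$ | $t+1$ [2] | $t,\ t+1$ |
| simple treewidth $t\ge2$ | $t-1,\ t$ | $t+1$, or $2$ if $t=2$ [2] | $t-1,\ t$ |
| no $K_h$ minor | $h-2,\ h-1$ | $3h-3$ [2] | $\min(h+19,\,2h-2)$ for both |

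All the lower bounds follow from the treewidth construction in [12, Theorem 36 and Corollary 37]. Indeed, graphs of treewidth 2 are planar, and graphs of treewidth $t$ have no $K_{t+2}$ minor and have simple treewidth at most $t+1$ [14].

**Theorem 1.** If $G$ has Euler genus at most $g$, then $\mathrm{nc}_r(G,A)=O_g(r^2|A|)$ and $\mathrm{pc}_r(G,A)=O_g(r^3|A|)$.

A *simple $t$-tree* is built from $K_{t+1}$ by repeatedly adding a vertex adjacent to a $t$-clique, using no $t$-clique twice. Subgraphs of simple $t$-trees have *simple treewidth* at most $t$.

**Theorem 2.** If $G$ has treewidth at most $t$, where $t\ge1$, then $\mathrm{nc}_r(G,A)=O_t(r^t|A|)$. If $G$ has simple treewidth at most $t$, where $t\ge2$, then $\mathrm{nc}_r(G,A)=O_t(r^{t-1}|A|)$ and $\mathrm{pc}_r(G,A)=O_t(r^t|A|)$.

The first statement solves a problem of [2], restated in [3]. The last bound was conjectured in [2].

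**Theorem 3.** If $G$ has no $K_h$ minor, where $h\ge3$, then
$$\mathrm{pc}_r(G,A)=O_h\big(r^{\min(h+19,\,2h-2)}|A|\big).$$

This determines the exponent up to an absolute additive constant. We do not determine its exact value.

**Corollary 4.** If $G$ contains no subdivision of $K_s$, then $\mathrm{pc}_r(G,A)\le2^{O_s(r)}|A|$.

The previous bound was $r^{s^{O(r)}}|A|$, and a factor $2^{\Omega(r)}$ is necessary for $s\ge5$ [2].

As in [2, 12], profile bounds also bound the order of a connected graph of diameter $d$ and metric dimension $k$. We obtain $O_g(d^3k)$ for Euler genus $g$, and $O_h(d^{h+19}k)$ when $K_h$ is excluded as a minor.

**Methods.** There are two main new ingredients.

The first treats a vertex as a point in a continuous space of *sources*, and slides it until it is pinned by a few distance constraints. This adapts the classical method of charging the cells of an arrangement to its vertices. For Theorem 1 we combine it with the recent quadratic bound on facial distance patterns of Fredslund-Hansen, Mozes and Weimann [10]. That bound gives $O(r^3)$ profiles on a connected separator of length $O(r)$. Sliding shows that $r$ further ball constraints, placed anywhere, still leave only $O(r^3)$ possibilities.

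The second, Lemma 12, controls shortest paths through a vortex of the graph minor structure theorem. Its cost is polynomial in $r$, with a degree independent of the width of the vortex.

## 2. Preliminaries

We prove all results for finite graphs with positive integer edge lengths. An edge of length $r+1$ is *long*. We may add long edges and new vertices incident only with long edges, and we may shorten longer edges to length $r+1$. None of this affects paths of length at most $r$ between the original vertices.

A *probe* is a pair $(a,\tau)$ with *centre* $a\in V(G)$ and $\tau\in\{0,\dots,r\}$. The *trace* of $v$ on a set $E$ of probes is $\{(a,\tau)\in E:d(v,a)\le\tau\}$. Let $N(G,E)$ be the number of traces. Then
$$\mathrm{nc}_r(G,A)=N(G,A\times\{r\}),\qquad \mathrm{pc}_r(G,A)=N(G,A\times\{0,\dots,r\}).$$
So Theorems 1 and 2 follow from bounds of the form $N(G,E)=O(r^\gamma|E|)$ for nonempty $E$.

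A *source* is a nonempty clique $C$ with real *offsets* $o(u)$ for $u\in C$. A *route* is a path starting at some $u\in C$. Its *cost* is $o(u)$ plus its length. The least cost of a route to $y$ is
$$f(y)=\min_{u\in C}\big(o(u)+d(u,y)\big),$$
and we often name a source by this function. A vertex is a source with offset 0. The *pattern* of $f$ on a set $Q$ is $f|_Q$ up to an additive constant.

We use the following known results.

**(T1) VC-dimension.** If $G$ has no $K_h$ minor, where $h\ge3$, then $N(G,E)=O_h((|E|+1)^{h-1})$.

To see this, subdivide to unit lengths and, for each probe $(a,\tau)$, attach at $a$ a pendant path of length $r+1-\tau$. Traces become intersections of balls of radius $r+1$ with the set of new leaves. The graph still has no $K_h$ minor, so its balls have VC-dimension at most $h-1$ [4, 6]. Now apply the Sauer–Shelah lemma.

**(T2) Sparse covers** [1]. For every $\rho>0$, a weighted $K_h$-minor-free graph has a family of induced subgraphs of diameter $O_h(\rho)$ such that each ball of radius $\rho$ lies in one of them, and each vertex lies in $O_h(1)$ of them.

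**(T3) Closure in trees** [9]. The closure $M$ of $k$ nodes of a rooted tree $T$ under least common ancestors has at most $2k$ nodes. Each component of $T-M$ has at most two neighbours in $M$. The use of this fact for profiles comes from [2].

**(T4) Tree–cotree decomposition** [7, 8]. Let $T$ be a rooted spanning tree of a triangulation of a closed surface of Euler genus $g$. The dual graph has a spanning tree $T^*$ crossing no edge of $T$. The set $X$ of edges neither in $T$ nor crossed by $T^*$ has size $g$, and the complement of $T\cup X$ is an open disc. Assign to each triangle the vertices of the $T$-paths to the root from its corners and from the ends of the edges of $X$. These bags form a tree decomposition indexed by $T^*$.

**(T5) Weak separation** [15]; see also [10, Lemma 1]. Consider a family of $L$-subsets of $\{1,\dots,2L\}$. Suppose that no two members $I,J$ admit $a<b<c<d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. Then the family has at most $L^2+1$ members.

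We *triangulate* a connected embedded graph as follows. Add pendant edges if it has fewer than two edges. Make the embedding cellular, which does not increase the genus. In a face with boundary walk $v_1\dots v_n$, insert a cycle $w_1\dots w_n$, the edges $w_iv_i$ and $w_iv_{i+1}$, and a vertex adjacent to all the $w_i$. All new edges are long, so every new vertex is within distance $O(r)$ of an old one.

**Lemma 5.** Given a tree decomposition of $G$ and a set $E$ of $m\ge r$ probes, we can cover $V(G)$ by $O(m/r)$ sets $U$ with the following property. There are a union $Q_U$ of one or two bags, and a set $E_U$ of at most $r$ probes, such that the trace of $v\in U$ on $E$ is determined by its profile on $Q_U$ and its trace on $E_U$.

*Proof.* Root the tree. By duplicating bags, assume that each node has at most two children and that the probes are assigned to distinct nodes whose bags contain their centres.

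Working upwards, mark a node if it and its descendants reachable through unmarked nodes together carry at least $r$ probes. Between 1 and $m/r$ nodes are marked. Let $M$ be their closure from (T3). Deleting $M$ leaves at most $2|M|+1$ components, each carrying fewer than $r$ probes.

For each component, let $U$ be the union of its bags, $E_U$ its probes, and $Q_U$ the union of the adjacent bags of $M$. Every path from $U$ to the centre of a probe outside $E_U$ meets $Q_U$, which gives the property. For each node of $M$, let $U=Q_U$ be its bag and let $E_U=\emptyset$. ∎

## 3. Sliding sources

Let $G$ be connected. Let $\mathcal K$ be a family of nonempty cliques that contains all singletons and is closed under taking nonempty subsets. Given a partition of $V(G)$ into colour classes, a clique is *rainbow* if it has exactly one vertex of each colour. Two rainbow members of $\mathcal K$ are *equivalent* if they are linked by a sequence of rainbow members in which consecutive ones lie in a common member of $\mathcal K$.

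We call $\mathcal K$ *$(t,\kappa)$-tame* if its members have at most $t$ vertices and every partition of $V(G)$ into at most $t$ connected colour classes gives at most $\kappa$ equivalence classes.

Let $\mathcal X$ be the space of sources whose cliques belong to $\mathcal K$. We extend offsets by $+\infty$ outside the clique and use the topology of $(\mathbb R\cup\{+\infty\})^{V(G)}$. Each value $f(y)$ is then a continuous real function on $\mathcal X$.

A set $\mathcal B$ of equations of the form $f(a)=\theta$ is *generic* if their right-hand sides are distinct modulo 1. Let $\mathcal X_{\mathcal B}\subseteq\mathcal X$ be its solution set.

**Lemma 6.** Let $\mathcal K$ be $(t,\kappa)$-tame and let $\mathcal B$ be generic. Then $\mathcal X_{\mathcal B}$ has at most $\kappa$ path components, and it is empty if $|\mathcal B|>t$. If $|\mathcal B|=t$, it has at most $\kappa$ points, and the $t$ offsets of each point are congruent modulo 1 to the $t$ right-hand sides.

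*Proof.* Suppose first that $\mathcal B\ne\emptyset$. Let $\eta(u)$ be the maximum of $\theta-d(u,a)$ over the equations of $\mathcal B$. Colour $u$ by the equation attaining the maximum, which is unique by genericity. If $u$ has the colour "$f(a)=\theta$", so does every vertex on a shortest path from $u$ to $a$. Thus each colour class is connected or empty.

A source solves $\mathcal B$ if and only if $o\ge\eta$ everywhere and each colour has a vertex where $o=\eta$. The clique of a solution therefore contains a rainbow clique $\sigma$ on which $o=\eta$. Raising all other offsets to $+\infty$ joins this solution to the source $(\sigma,\eta|_\sigma)$ within $\mathcal X_{\mathcal B}$.

If two rainbow cliques lie in $\rho\in\mathcal K$, then $(\rho,\eta|_\rho)$ is joined in this way to both of their sources. So there are at most $\kappa$ path components. If $|\mathcal B|>t$, no member of $\mathcal K$ is rainbow. If $|\mathcal B|=t$, every solution equals some $(\sigma,\eta|_\sigma)$, and the equivalence classes are singletons.

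Finally, adding a constant to all offsets moves any source into the solution set of any one prescribed equation. This settles the case $\mathcal B=\emptyset$. ∎

Given a set $E$ of probes, choose distinct numbers $\varepsilon_e\in(0.4,0.6)$ for $e\in E$. For $e=(a,\tau)$, put $\theta_e=\tau+\varepsilon_e$, and call $e$ *tight* for $f$ if $f(a)=\theta_e$. These equations are generic.

A source *agrees* with a vertex $v$ if $f(a)\le\theta_e$ for each probe $e=(a,\tau)$ in the trace of $v$, and $f(a)\ge\theta_e$ for each other probe.

**Lemma 7.** If $G$ has a $(t,\kappa)$-tame family, then $N(G,E)\le\kappa\sum_{j\le t}2^j\binom{|E|}{j}$.

*Proof.* The vertex $v$ agrees with itself. Among the sources in $\mathcal X$ agreeing with $v$, choose one whose set $\mathcal B$ of tight probes is maximal. By Lemma 6, $|\mathcal B|\le t$.

No other probe is tight anywhere on the path component of this source in $\mathcal X_{\mathcal B}$. Otherwise we could follow a path to the first point where a new probe becomes tight. That point would still agree with $v$, contradicting maximality.

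Hence the component determines the trace of $v$ outside $\mathcal B$. There are at most $\kappa$ components and $2^{|\mathcal B|}$ traces on $\mathcal B$. ∎

Part (a) of the next lemma is a form of the standard bound on Voronoi diagrams with at most three sites; compare [5].

**Lemma 8.**

(a) The vertices, edges and facial triangles of a triangulation of Euler genus $g$ form a $(3,2g+2)$-tame family.

(b) For $t\ge2$, every simple $t$-tree has a $(t,2)$-tame family.

*Proof.* Consider a partition into $j$ connected colour classes.

(a) For $j=1$ there is one equivalence class, since $G$ is connected. For $j\in\{2,3\}$, join the centre of each triangle to the midpoints of its bichromatic edges. The complement of this drawing has exactly $j$ regions, one for each colour.

For $j=2$, the drawing consists of disjoint closed curves, one for each equivalence class. A nonempty union of these curves that is null-homologous modulo 2 bounds a union of regions, so it contains all the curves. The first homology modulo 2 has dimension $g$. Hence there are at most $g+1$ curves.

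For $j=3$, let $n$ be the number of rainbow triangles. The drawing is a cubic graph on $n$ vertices, together with some closed curves. Each region has Euler characteristic at most 1. Thus $2-g\le n-3n/2+3$, which gives $n\le2g+2$.

(b) The $(t+1)$-cliques are the bags of a rooted tree decomposition. Each $t$-clique lies in one bag or in two adjacent bags. Let $\mathcal K$ consist of all cliques of size less than $t$, and the $t$-cliques lying in only one bag.

Call a bag *full* if it meets every colour. Since the colour classes are connected, the full bags form a subtree, and the intersection of two adjacent full bags meets every colour.

Let $\Lambda$ be the graph on all rainbow cliques in which two are adjacent if their union is a $(j+1)$-clique. Each full bag induces a connected subgraph of $\Lambda$. So $\Lambda$ is connected or empty.

- If $j\le t-2$, the union of any two adjacent cliques lies in $\mathcal K$. There is at most one class.
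- If $j=t-1$, each full bag induces a cycle of length 3 or 4 in $\Lambda$. Its edges correspond to the $t$-subsets of the bag that meet every colour. An edge whose $t$-set is not in $\mathcal K$ is shared by a parent bag and a child bag, and its ends are joined by the rest of the child's cycle. By induction from the leaves, its ends are equivalent. Again there is at most one class.
- If $j=t$, each full bag contributes exactly one edge, so $\Lambda$ has maximum degree at most 2. The rainbow members of $\mathcal K$ are its vertices of degree 1, and there are at most two of them. ∎

**Proof of Theorem 2.** Put $p=t+1$ in the treewidth case and $p=t$ in the simple treewidth case. Every nonempty probe set $E'$ satisfies
$$N(G,E')=O_t(|E'|^p).\tag{1}$$
For treewidth this is (T1). For simple treewidth, complete $G$ to a simple $t$-tree using long edges and apply Lemmas 7 and 8.

Let $m=|E|$. If $m<r$, then (1) gives $N(G,E)=O_t(r^{p-1}m)$. Otherwise apply Lemma 5 to a decomposition of width at most $t$. Within each set $U$, the trace on $E$ is determined by the trace on $E_U\cup(Q_U\times\{0,\dots,r\})$, which has $O_t(r)$ probes. Hence
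$$N(G,E)=O(m/r)\cdot O_t(r^p)=O_t(r^{p-1}m).\qquad∎$$

## 4. Surfaces

The next lemma extends the argument of Li and Parter [16] and Fredslund-Hansen, Mozes and Weimann [10] from vertices to sources.

**Lemma 9.** Let $D$ be a connected plane graph whose outer face is bounded by a cycle of length $L$. The sources with integer offsets have at most $L^2+1$ patterns on this cycle.

*Proof.* Outside each edge of the cycle, add a parallel path of the same length made of unit edges. This preserves distances, so we may assume that the cycle has unit edges.

Encode the successive increments $-1,0,1$ of a source around the cycle by $00,10,11$ respectively. The increments sum to zero, so each pattern is encoded by an $L$-subset of $\{1,\dots,2L\}$.

Suppose the codes of $f$ and $f'$ alternate as in (T5). Then four edges, in cyclic order, make $f-f'$ rise, fall, rise and fall. On the four arcs between these edges, choose alternately a maximum and a minimum of $f-f'$. Each of these maxima exceeds both minima. After adding a real constant to $f'$, we therefore have vertices $a,b,c,d$ in cyclic order with $f>f'$ at $a,c$ and $f<f'$ at $b,d$.

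Every vertex $y$ of a cheapest $f$-route to $b$ satisfies
$$f(y)=f(b)-d(y,b)<f'(b)-d(y,b)\le f'(y),$$
and the same holds for a cheapest $f$-route to $d$. These two routes start in a common clique. So $b$ and $d$ are joined by a path in $\{f<f'\}$. Likewise $a$ and $c$ are joined by a path in $\{f>f'\}$. The two paths are disjoint, which contradicts planarity. Now apply (T5). ∎

We pass to surfaces by cutting along a Steiner tree, as was done in the plane in [19].

**Lemma 10.** Let $G$ be a triangulation of Euler genus at most $g$, with diameter and edge lengths at most $L$. Let $R$ be a connected subgraph of total length at most $L$. The sources with integer offsets whose cliques lie in facial triangles have $O_g(L^2)$ patterns on $V(R)$.

*Proof.* We may assume that $R$ is a tree with at least two edges. Extend it to a spanning tree $T$ by a shortest-path forest towards $R$, and take $X$ from (T4). Let $\Gamma$ consist of $R$, $X$, and the $T$-paths from the ends of the edges of $X$ to $R$. Its total length is $O_g(L)$. It arises from $T\cup X$ by repeatedly deleting leaves, so its complement is an open disc.

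Cutting along $\Gamma$ gives a triangulated disc $D$ whose boundary has length $O_g(L)$. Each source $f$ under consideration lifts to a source $\tilde f$ in $D$. A route lifts up to its first vertex of $\Gamma$. So for $y\in V(R)$,
$$f(y)=\min_{b\in\partial D}\big(\tilde f(b)+d_G(b,y)\big).$$
Thus the boundary pattern of $\tilde f$ determines the pattern of $f$ on $V(R)$. Apply Lemma 9. ∎

The following lemma is the main step towards Theorem 1.

**Lemma 11.** Let $G$ be a triangulation of Euler genus at most $g$, with diameter and edge lengths at most $cr$. Let $Q$ be the vertex set of a connected subgraph of total length at most $cr$. Let $E$ be a set of at most $r$ probes. Then the vertices of $G$ realise $O_{g,c}(r^3)$ pairs consisting of a profile on $Q$ and a trace on $E$.

*Proof.* Use the tame family of Lemma 8(a), with $\kappa=2g+2$. By Lemma 7, the vertices at distance more than $r$ from $Q$ give $O(r^3)$ pairs.

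Let $v$ be any other vertex. Then $d(v,q)=O(r)$ for all $q\in Q$. Let $Z_\delta(v)$ be the closed set of sources in $\mathcal X$ that agree with $v$ on $E$ and satisfy
$$d(v,q)-\delta\le f(q)\le d(v,q)+\delta\qquad\text{for all }q\in Q.$$
A source in $Z_{0.2}(v)$ determines the distances from $v$ to $Q$ by rounding. It also determines the trace of $v$ except on its tight probes, of which there are at most three. So it suffices to find a set of $O(r^3)$ sources that meets $Z_{0.2}(v)$ for every such $v$.

*Sliding.* Fix $q_0\in Q$. Start with $f_1=v$ and $\mathcal B_1=\{f(q_0)=d(v,q_0)\}$. For $i=1,2$ we have a source $f_i\in\mathcal X_{\mathcal B_i}\cap Z_{(i-1)/10}(v)$, and we proceed as follows.

If the path component of $f_i$ in $\mathcal X_{\mathcal B_i}$ is contained in $Z_{i/10}(v)$, stop.

Otherwise follow a path in this component from $f_i$ to a point outside $Z_{i/10}(v)$. Let $f_{i+1}$ be its point at the infimum of the times spent outside. Then $f_{i+1}\in Z_{i/10}(v)$. Some defining inequality of this set is violated at points of the path arbitrarily close to $f_{i+1}$, and hence is an equality at $f_{i+1}$. Add this equality to $\mathcal B_i$ to obtain $\mathcal B_{i+1}$.

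The added equation is not in $\mathcal B_i$, since it fails somewhere on $\mathcal X_{\mathcal B_i}$. Modulo 1, its right-hand side is $\pm i/10$, or $\varepsilon_e$ for a new probe $e$. So $\mathcal B_{i+1}$ is generic.

*Counting when the process stops.* There are $O(r)$ possibilities for $\mathcal B_1$. Since $|Q|=O(r)$, there are $O(r^2)$ possibilities for the second equation. Choose one source from each path component of each possible $\mathcal X_{\mathcal B_1}$ and $\mathcal X_{\mathcal B_2}$. These $O(r^3)$ sources cover every $v$ for which the process stops.

*Counting the sources $f_3$.* For every other $v$ we obtain $f_3\in Z_{0.2}(v)\cap\mathcal X_{\mathcal B_3}$. By Lemma 6, $\mathcal X_{\mathcal B_3}$ has at most $\kappa$ points. We distinguish cases by the number of probe equations in $\mathcal B_3$.

1. *Two probe equations.* There are $O(r)\cdot r^2$ possibilities for $\mathcal B_3$.

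2. *No probe equation.* By Lemma 6, the offsets of $f_3$ lie in $\frac1{10}\mathbb Z$. Lemma 10, with lengths and offsets multiplied by 10, gives $O(r^2)$ patterns on $Q$. There are $O(r)$ values of $f_3(q_0)$, so there are $O(r^3)$ possible restrictions $f_3|_Q$. Every source with the same restriction as $f_3$ solves $\mathcal B_3$. So each restriction comes from at most $\kappa$ sources.

3. *One probe equation, for $e=(a,\tau)$.* One offset of $f_3$ has fractional part $\varepsilon_e$, and the others have fractional parts in $\{0,0.1,0.2,0.8,0.9\}$. Replace $\varepsilon_e$ by $0.5$ to obtain a source $f'$. The order of the fractional parts is unchanged. So the values of $f'$ arise from those of $f_3$ by replacing each $n+\varepsilon_e$ by $n+0.5$.

   Join $a$ to $Q$ by a shortest path and apply Lemma 10 after scaling by 10. Since $f'(a)=\tau+0.5$ is fixed, there are $O(r^2)$ possible restrictions of $f'$ to $Q\cup\{a\}$, and hence of $f_3$. As before, each comes from at most $\kappa$ sources. Summing over $e$ gives $O(r^3)$. ∎

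**Proof of Theorem 1.** We show that $N(G,E)=O_g(r^2m)$, where $m=|E|\ge1$.

Apply (T2) with $\rho=r$. The trace of a vertex can be computed in any subgraph containing its ball of radius $r$, and each probe has its centre in $O_g(1)$ subgraphs of the cover. Subgraphs without probes give only the empty trace. So we may assume that $G$ has diameter $O_g(r)$. Shorten all edges to length at most $r+1$ and triangulate.

If $m<r$, Lemmas 7 and 8 give $N(G,E)=O_g(m^3)=O_g(r^2m)$.

If $m\ge r$, apply (T4) to a shortest-path tree, and then Lemma 5 to the resulting tree decomposition. Each $Q_U$ is the vertex set of a union of $O_g(1)$ paths to the root, each of length $O_g(r)$. By Lemma 11, each of the $O(m/r)$ sets $U$ contributes $O_g(r^3)$ traces. ∎

## 5. Shortest paths through a vortex

From now on, sources have nonnegative integer offsets and may use any clique. Parallel edges are allowed.

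A *sketch* on a vertex set $A$ is a pair $(\varphi,S)$, where $\varphi:A\to\{0,\dots,r,\infty\}$ and $S$ is a set of vertices. For a source $f$, the sketch *handles* $a\in A$ if at least one of the following holds:

- $f(a)>r$;
- $\varphi(a)=f(a)$;
- some cheapest route to $a$ meets $S$.

It is a *sketch of $f$* if $\varphi\ge f$ on $A$ and it handles every $a\in A$. This notion depends only on routes of cost at most $r$.

Our aim is to find a small family containing a sketch of every source, with all the sets $S$ of bounded size. The distances to $S$ will then be counted by (T1).

**Lemma 12.** Let $D$ be a connected graph embedded in a closed disc, with distinct vertices $q_1,\dots,q_\ell,y_n,\dots,y_1$ on the boundary in this cyclic order. Put $Q=\{q_1,\dots,q_\ell\}$, and suppose that $\sum_{j<\ell}d_D(q_j,q_{j+1})\le L$, where $L\ge1$. Let $W$ be a graph with $V(W)\cap V(D)=\{y_1,\dots,y_n\}$. Suppose $W$ has a path decomposition $(B_1,\dots,B_n)$ with $y_i\in B_i$ and $|B_i|\le w$.

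Then there is a family of $O(w^2L^6r^2)$ sketches on $Q$, each with $|S|\le2w$, with the following property. For every source $f$ of $D\cup W$, some member satisfies $\varphi\ge f$ and handles every $q\in Q$, except possibly those $q$ to which some cheapest route avoids $V(W)$.

*Proof.* To break ties only, add $2^{-j}$ to the length of the $j$th edge. Call the resulting unique cheapest routes and shortest paths *optimal*. They are also cheapest for the original lengths. Initial segments of optimal routes are optimal routes, and subpaths of optimal routes or paths are optimal paths.

If a path to $Q$ meets $W$, its last vertex in $W$ is some $y_i$. Call $i$ its *exit*, the part up to $y_i$ its *head*, and the part from $y_i$ its *tail*. The tail lies in $D$. Write $B_{<i}=\bigcup_{l<i}B_l$, and define $B_{>i}$ similarly.

**Step 1: a separator.** *If $R$ is a path in $D$ from $y_i$ to $Q$, then every walk from $B_{<i}$ to $B_{>i}$ meets $V(R)\cup B_i$.*

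Each vertex of $W-B_i$ has all its bags before $i$ or all its bags after $i$, and no edge of $W$ joins the two kinds. So a walk avoiding $B_i$ contains a walk in $D$ between some $y_l$ and $y_{l'}$ with $l<i<l'$. By planarity, this walk meets $R$.

**Step 2: stretches.** For $i<i'$, every $y_i$–$q_{j+1}$ path in $D$ meets every $y_{i'}$–$q_j$ path in $D$. Exchanging the ends of two such shortest paths shows that
$$d_D(y_i,q_{j+1})-d_D(y_i,q_j)$$
is nonincreasing in $i$. This integer has absolute value at most $d_D(q_j,q_{j+1})$. So $\{1,\dots,n\}$ splits into at most $2L+1$ intervals, called *stretches*, on each of which the pattern of $d_D(y_i,\cdot)$ on $Q$ is constant.

For a stretch $J$ and a source $f$, put
$$\varphi_J(q)=\Big[\min_{i\in J}\big(f(y_i)+d_D(y_i,q)\big)\Big]_r.$$
Then $\varphi_J\ge f$. Equality holds at $q$ if $f(q)\le r$ and the optimal route to $q$ has its exit in $J$. Given $J$, the function $\varphi_J$ is determined by its minimum value. So there are at most $r+2$ possibilities for it.

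**Step 3: paths from outside a stretch have few exits in it.** For a stretch $J$ and $q\in Q$, let $Y(J,q)$ be the set of exits in $J$ of optimal paths from vertices of $B_{<\min J}$ to $q$. This set does not depend on a source. We claim that $|Y(J,q)|\le w$.

Let $i$ be its least element, and let $R$ be the tail of a corresponding path. Consider a corresponding path $P$ with exit $i'>i$. By Step 1, the head of $P$ meets $V(R)\cup B_i$. If the head met $R-y_i$, then $P$ would follow $R$ from that vertex on. This is impossible, because $R-y_i$ avoids $W$. So $P$ meets $B_i$.

Hence every element of $Y(J,q)$ is the exit of the optimal path to $q$ from some vertex of $B_i$. This proves the claim.

Let $Y$ be the union of all the sets $Y(J,q)$ and of their mirror images, defined with $B_{>\max J}$. Since $\ell\le L+1$, we have $|Y|=O(wL^2)$.

**Step 4: each exit blocks one side.** Fix a source $f$. In the rest of the proof, "route" means an optimal route of $f$ to a vertex of $Q$. Let $I$ be the set of exits of routes. If $I$ is empty, the sketch $(\infty,\emptyset)$ works.

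Suppose a route has exit $i$ and tail $R$. By uniqueness of initial segments,
$$\text{every route meeting }R\text{ contains }y_i,\text{ and so meets }B_i.\tag{2}$$

Say that $i\in I$ *blocks right* if every route with exit at least $i$ meets $B_i$. Define *blocks left* symmetrically. Every $i\in I$ blocks at least one side. Otherwise two routes avoid $B_i$, with exits on opposite sides of $i$. By (2) they also avoid $R$. Their heads start in a common clique, so together they give a walk contradicting Step 1.

Moreover, if $b$ blocks right, so does every $b'\in I$ with $b'>b$. Indeed, a route with exit greater than $b'$ meets $B_b$. Its head therefore contains a path from $B_{<b'}$ to $B_{>b'}$. By Step 1 and (2), the route meets $B_{b'}$.

**Step 5: the sketch.** Let $b$ be the least exit that blocks right; it exists because $\max I$ blocks right. Let $J$ be the stretch containing $b$. Let $b'$ be the least element of $I$ beyond $J$, if there is one.

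A route with exit $b'$ meets $B_b$, and $b$ precedes the stretch containing $b'$. So $b'\in Y$. By Step 4, every route with exit at least $b$ either has its exit in $J$ or meets $B_{b'}$. The ends of all these routes are therefore handled by $(\varphi_J,B_{b'})$, with $\emptyset$ in place of $B_{b'}$ if $b'$ does not exist. The number of possible pairs is at most
$$(2L+1)(r+2)(|Y|+1)=O(wL^3r).$$

If $b$ has a predecessor in $I$, that predecessor blocks left. The mirror construction then gives a second pair, which handles the ends of all routes with exit less than $b$. Take the minimum of the two functions and the union of the two sets. ∎

## 6. Excluded minors

Call a graph $H$ *$c$-vortical* if $H=G_0\cup W$, where:

- $G_0$ is embedded in a surface of Euler genus at most $c$;
- $V(G_0)\cap V(W)=\{x_1,\dots,x_n\}$, and these vertices lie in this order on the boundary of a closed disc otherwise disjoint from $G_0$;
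- the *vortex* $W$, which may be empty, has a path decomposition $(B_1,\dots,B_n)$ with $x_i\in B_i$ and $|B_i|\le c$.

Such graphs exclude a clique minor of order depending only on $c$ [13]. In particular they have bounded degeneracy, so any $p$ vertices contain $O_c(p)$ nonempty cliques.

In a tree decomposition, an *adhesion set* is the intersection of two adjacent bags. The *torso* of a bag is the graph it induces, with each of its adhesion sets made into a clique. We use the structure theorem of Robertson and Seymour [18] in the following form.

**(T6)** For every $h$ there is a $c$ with the following property. Every $K_h$-minor-free graph has a tree decomposition, with adhesion sets of size at most $c$, in which each torso becomes $c$-vortical after deleting at most $c$ vertices.

The usual statement (see [7, 13]) allows a bounded number of disjoint vortices. To merge two of them, remove the interiors of their discs and join the boundary circles by a band, attached in the gaps between the last and first vertices. Cap the resulting boundary circle and concatenate the path decompositions. This raises the Euler genus by 2. The adhesion sets are bounded because they are cliques of torsos.

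**Proposition 13.** Let $H$ be $c$-vortical and let $A$ be a set of $k$ vertices. There are families of the following two kinds, each containing a sketch on $A$ of every source:

(a) $O_c(r^{20}(k+1))$ sketches with $|S|=O_c(1)$;

(b) $O_c(k+1)$ sketches with $|S|=O_c(r)$.

*Proof.* All constants may depend on $c$.

**Step 1: bounded radius.** Shorten all edges to length at most $r+1$ and apply (T2) with $\rho=2r+1$. For each source, some subgraph of the cover contains its clique and all its routes of cost at most $r$. A sketch in that subgraph, extended by $\infty$, is a sketch in $H$. Subgraphs missing $A$ all use $(\infty,\emptyset)$. So it suffices to treat one subgraph of diameter $O(r)$, with $k\ge1$.

If this subgraph meets $W$, retain the missing $x_i$ as isolated vertices. If it misses $W$, take any one of its vertices as a new vortex. Add isolated vertices $x_i$ until $n\ge3$. In both cases, every vertex of $G_0$ is now within distance $O(r)$ in $G_0$ of some $x_i$. The added vertices can be discarded from the final sketches.

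In the vortex disc, draw a wheel of long edges with rim $x_1\dots x_n$ and a new hub $z$. Triangulate the other faces, obtaining $\hat G$. Let $T$ be a shortest-path tree of $\hat G$ rooted at $z$. It contains every spoke $zx_i$, and its paths have length $O(r)$. Take $T^*$ and $X$ from (T4).

**Step 2: cutting into discs.** Mark the following triangles:

- the triangle $zx_nx_1$;
- both triangles at each edge of $X$;
- for each $a\in A\cap V(G_0)$, one triangle at $a$;
- for each other $a\in A$, one triangle at some $x_i$ with $a\in B_i$.

Root $T^*$, and let $M$ be the closure of the marked triangles from (T3). Then $|M|=O(k)$. Let $\Gamma$ be the union of the boundaries of the triangles of $M$ and the $T$-paths from their corners to $z$.

The graph $(T\cap\Gamma)\cup X$ arises from $T\cup X$ by repeatedly deleting leaves. So it has one face, an open disc. Each remaining edge of $\Gamma$ splits a disc in two and cuts one edge of $T^*$. Hence $\Gamma$ has $O(k)$ faces, all open discs. Each face is a triangle of $M$ or consists of the triangles of one component of $T^*-M$.

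By (T3), the boundary walk of a face of the second kind has at most two steps outside $T$. It never backtracks, because $\Gamma$ has minimum degree at least 2. So the rest of the walk consists of at most two paths of $T$. Consequently, *the boundary walk of every face of $\Gamma$ has length $O(r)$ and visits $z$ at most twice.*

A *run* is a maximal interval of indices $l$ with $x_l\notin V(\Gamma)$. Since $x_1,x_n\in V(\Gamma)$, each run has the form $i<l<j$ with $x_i,x_j\in V(\Gamma)$. Its vertices lie in the face occupying the corner between $zx_i$ and $zx_j$. So each face $F$ contains at most two runs. Let $S_F$ be the union of the at most four bags $B_i,B_j$ bounding them.

Put
$$K=\big(V(\Gamma)\cap V(H)\big)\cup\bigcup_{x_i\in V(\Gamma)}B_i.$$
Then $A\subseteq K$ and $|K|=O(rk)$. Let $U_F$ consist of the vertices of $H-K$ that lie in $F$ or in a bag of one of its runs. The bags containing a given vertex form an interval, so the sets $U_F$ partition $V(H)\setminus K$. For the same reason, a vertex of $K$ that lies in $F$ or in a bag of one of its runs belongs to $S_F$. Thus:

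$(\ast)$ Every edge of $H$ leaving $U_F$ either ends in $S_F$, or is an edge of $G_0$ drawn in $F$ and ending on $\partial F$.

**Step 3: part (b).** There are $O(rk)$ cliques $C\subseteq K$. The pair $(\infty,C)$ is a sketch of every source on $C$.

Any other clique $C$ meets some $U_F$. By $(\ast)$, we have $C\setminus K\subseteq U_F$ and $C\cap K\subseteq S_F\cup V(\partial F)$. Every route from $C$ to $A$ then meets $S_F\cup V(\partial F)$.

For (b), take $\varphi=\infty$ with these $O(k)$ sets, restricted to $V(H)$. Also take the unions of the cliques inside $K$, grouped $r$ at a time.

**Step 4: sketches within a face.** Fix $F$. Let $\bar D$ be the triangulated closed disc obtained by cutting out $F$. Repeated vertices of the boundary walk become distinct copies. Let $D$ be $\bar D$ with the copies of $z$ deleted. It is connected, because the neighbours of each copy form a path.

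Let $W_F$ have the bags $(B_l\setminus K)\cup\{x_l\}$, for $l$ in the runs of $F$, and the edges of $W$ with both ends in $U_F$. Put $H_F=D\cup W_F$. Let $Q_F$ be the set of boundary vertices of $\bar D$ other than copies of $z$.

Let $f$ be a source whose clique $C$ meets $U_F$. Restricting its offsets to $C\setminus K$ gives a source $f_F$ of $H_F$. We claim that a fixed family of $O(r^{19})$ sketches on $Q_F$, with $|S|=O(1)$, contains a sketch of every such $f_F$.

A route of $f_F$ that avoids $W_F$ lies in $\bar D$ and starts in the clique $C\setminus(K\cup V(W))$. Let $\varphi_0$ be the cost function in $\bar D$ of the source on this clique, restricted to $Q_F$ and truncated at $r$. Put $\varphi_0=\infty$ if the clique is empty. By Lemma 9 there are $O(r^3)$ possibilities for $\varphi_0$. Routes of cost at most $r$ avoid $z$, so $\varphi_0\ge f_F$. Moreover, $\varphi_0$ handles every vertex of $Q_F$ to which some cheapest route avoids $W_F$.

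If $W_F$ is nonempty, the copies of $z$ split $Q_F$ into at most two paths, each of length $O(r)$. Let $Q$ be one of them. The vertices of the runs appear on the outer face of $D$, outside the arc $Q$, one run after the other. Concatenating their bags in this order gives a path decomposition of $W_F$. So Lemma 12 applies with $L=O(r)$, and gives $O(r^8)$ sketches on $Q$.

Combine $\varphi_0$ with one sketch for each of the at most two paths, taking minima and unions. This proves the claim, since $3+8+8=19$.

**Step 5: part (a).** Given such a sketch $(\varphi,S)$ of $f_F$, define
$$\varphi'(a)=\Big[\min_q\big(\varphi(q)+d_H(q,a)\big)\Big]_r,\qquad S'=S\cup S_F\cup(C\cap K).$$
Here $q$ ranges over the members of $Q_F$ that are copies of vertices of $H$. Routes of cost at most $r$ in $H_F$ map to walks of the same cost in $H$. Hence $\varphi'\ge f$.

Suppose $f(a)\le r$, and consider a cheapest route to $a$ that avoids $S'$. It starts in $U_F$. By $(\ast)$, its segment up to its first vertex of $K$ lifts to a route in $H_F$ ending at some $q\in Q_F$. Thus $f_F(q)=f(q)\le r$.

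If $\varphi(q)=f_F(q)$, then $\varphi'(a)=f(a)$. Otherwise some cheapest route to $q$ in $H_F$ meets $S$. Substituting it for the initial segment gives a cheapest route to $a$ meeting $S'$. So $(\varphi',S')$ is a sketch of $f$.

There are $O(k)$ choices of $F$. Given $F$, there are $O(r^{19})$ choices of $(\varphi,S)$ and $O(r)$ choices of the clique $C\cap K$. Together with the $O(rk)$ sketches $(\infty,C)$ from Step 3, this proves (a). ∎

**Proof of Theorem 3.** By treating components separately, assume that $G$ is connected. Let $k=|A|$. Take the decomposition from (T6), with rooted tree $T$ and bags $\beta(t)$. For each $a\in A$, choose a node $t_a$ whose bag contains $a$. Let $M$ be the closure of these nodes from (T3).

At most $2k$ components of $T-M$ have two neighbours. Every path from the bags of such a component to $A$ meets one of two adhesion sets. By (T1), each such component contributes $O_h(r^{h-1})$ profiles.

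For $t\in M$, let $V_t$ be the union of $\beta(t)$ and the bags of the components whose only neighbour is $t$. Let $A_t\subseteq\beta(t)$ consist of the vertices $a$ with $t_a=t$, together with the adhesion sets of the edges at $t$ that separate $t$ from another node of $M$. Then $\sum_{t\in M}(|A_t|+1)=O_h(k)$, and every path from $V_t$ to $A$ meets $A_t$. It remains to count the profiles of $V_t$ on $A_t$.

Give each edge $xy$ of the torso at $t$ the length $d_G(x,y)$. Delete a set $Z$ of at most $c$ vertices to obtain a $c$-vortical graph $H$.

For $v\in V_t$, let $C_v=\{v\}$ if $v\in\beta(t)$. Otherwise let $C_v$ be the adhesion set between $t$ and the component containing $v$. Let $f_v$ be the source of $H$ on $C_v\setminus Z$ with offsets $d_G(v,\cdot)$. If this clique is empty, take $f_v=\infty$, with sketch $(\infty,\emptyset)$.

We have $f_v(y)\ge d_G(v,y)$ for all $y\in V(H)$. Equality holds if some shortest $v$–$y$ path avoids $Z$, because the successive vertices of that path in $\beta(t)$ form a route.

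Let $(\varphi,S)$ be a sketch of $f_v$ on $A_t\setminus Z$, and put $\varphi=\infty$ on $Z$. We claim that, for all $a\in A_t$,
$$[d_G(v,a)]_r=\Big[\min\Big(\varphi(a),\ \min_{s\in S\cup Z}\big(d_G(v,s)+d_G(s,a)\big)\Big)\Big]_r.$$
Every term in the minimum is at least $d_G(v,a)$. So suppose $d_G(v,a)\le r$. If some shortest path meets $Z$, the corresponding term gives equality. Otherwise $f_v(a)=d_G(v,a)$, and equality holds because the sketch handles $a$.

Thus the sketch and the profile of $v$ on $S\cup Z$ in $G$ determine its profile on $A_t$. We count the profiles on $S\cup Z$ by applying (T1) to $G$ itself.

With Proposition 13(a), there are $O_h(r^{20}(|A_t|+1))$ sketches and $O_h(r^{h-1})$ profiles for each. With Proposition 13(b), there are $O_h(|A_t|+1)$ sketches and $O_h((r^2)^{h-1})$ profiles for each. Summing over $t\in M$ gives both bounds. ∎

**Proof of Corollary 4.** By Grohe and Marx [11], there is a constant $c=c(s)$ such that $G$ has a tree decomposition with the following properties. Its adhesion sets have size at most $c$. Each torso either has no $K_c$ minor, or has at most $c$ vertices of degree greater than $c$.

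Define $M$, $V_t$, $A_t$, $C_v$ and the torso lengths as in the previous proof. Each component of $T-M$ with two neighbours contributes at most $(r+2)^{2c}$ profiles. Now fix $t\in M$.

Suppose the torso has no $K_c$ minor. Add each $v\in V_t\setminus\beta(t)$ to it, adjacent to $C_v$, with lengths given by $d_G$. This preserves distances from $V_t$ to $A_t$. The new graph is a clique-sum of the torso and cliques of order at most $c+1$, so it has no $K_{c+2}$ minor. Theorem 3 gives $O_s(r^{c+21}(|A_t|+1))$ profiles.

Otherwise, let $Z$ be the set of vertices of degree greater than $c$ in the torso. In the torso minus $Z$, at most $2^c(c+1)^r|A_t|$ cliques have a vertex within distance $r$ of $A_t\setminus Z$. If $C_v\setminus Z$ is not one of them, the profile of $v$ on $Z$ determines its profile on $A_t$. If it is one of them, this clique and the profile of $v$ on $C_v\cup Z$ do so. There are at most $(r+2)^{2c}$ such profiles for each clique. This gives $2^{O_s(r)}(|A_t|+1)$ profiles.

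Summing over $t\in M$ completes the proof. ∎

## References

1. I. Abraham, C. Gavoille, D. Malkhi, U. Wieder. Strong-diameter decompositions of minor free graphs. *Theory Comput. Syst.* 47 (2010).
2. L. Beaudou, J. Bok, F. Foucaud, D. A. Quiroz, J.-F. Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.
3. G. Berthe, F. Foucaud, T. Lehtilä, A. Parreau. Neighbourhood complexity and identification problems for graphs of bounded treewidth and pathwidth. arXiv:2607.16889.
4. N. Bousquet, S. Thomassé. VC-dimension and Erdős–Pósa property. *Discrete Math.* 338 (2015).
5. S. Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. *ACM Trans. Algorithms* 15 (2019).
6. V. Chepoi, B. Estellon, Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete Comput. Geom.* 37 (2007).
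7. V. Dujmović, P. Morin, D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127 (2017).
8. D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA* 2003.
9. F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar F-deletion: approximation, kernelization and optimal FPT algorithms. *FOCS* 2012.
10. V. Fredslund-Hansen, S. Mozes, O. Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187.
11. M. Grohe, D. Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. *SIAM J. Comput.* 44 (2015).
12. G. Joret, C. Rambaud. Neighborhood complexity of planar graphs. *Combinatorica* 44 (2024).
13. G. Joret, D. R. Wood. Complete graph minors and the graph minor structure theorem. *J. Combin. Theory Ser. B* 103 (2013).
14. K. Knauer, T. Ueckerdt. Simple treewidth. *Midsummer Combinatorial Workshop*, Prague, 2012.
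15. B. Leclerc, A. Zelevinsky. Quasicommuting families of quantum Plücker coordinates. *Amer. Math. Soc. Transl. Ser. 2* 181 (1998).
16. J. Li, M. Parter. Planar diameter via metric compression. *STOC* 2019.
17. F. Reidl, F. Sánchez Villaamil, K. Stavropoulos. Characterising bounded expansion by neighbourhood complexity. *European J. Combin.* 75 (2019).
18. N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89 (2003).
19. M. Sokołowski. Bounds on half graph orders in powers of sparse graphs. *Electron. J. Combin.* 30(2) (2023).
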